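\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{Pseudoline Bounds for the Orchard and Dirac--Motzkin Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for odd $n$, an arrangement of $n$ pseudolines has at most $n^2/6-n/2+o(n)$ triple points.
Both terms are best possible, and they agree with the bound that Green and Tao proved for straight lines by algebraic means.
We also prove that such an arrangement has at least $n/2-o(n)$ ordinary points, unless one specific local pattern occurs in it a linear number of times.

We close with several questions, including the case of even $n$, which our method does not reach.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Which theorems about incidences between points and lines depend on the lines being straight?
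The usual test is to replace the lines by pseudolines, that is, by simple closed curves in the real projective plane $\mathbb{P}^2$, each two of which have one common point and cross there \cite{Fel04}.
Lund, Purdy and Smith \cite{LPS} showed that the Strong Dirac conjecture fails this test.
They asked whether the same is true of the Dirac--Motzkin conjecture, whose proof for large $n$ depends on the algebra of cubic curves.

Let $L$ be an arrangement of $n$ pseudolines, not all through one point.
The \emph{multiplicity} $m(v)$ of a vertex $v$ is the number of pseudolines through it, and $t_k$ is the number of vertices of multiplicity $k$.
Vertices of multiplicity $2$ and $3$ are called \emph{ordinary} and \emph{triple}.
The Dirac--Motzkin problem asks how small $t_2$ can be.
The orchard problem, posed by Sylvester in 1868, asks how large $t_3$ can be.
In 2013, Green and Tao settled both for large arrangements of straight lines \cite{GT13}.

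\begin{thm}[Green--Tao]\label{thm:GT}
If $n$ is sufficiently large, then every arrangement of $n$ lines, not all through one point, satisfies
\[ t_2\geq n/2 \qquad\text{and}\qquad t_3\leq \lfloor n(n-3)/6\rfloor+1 .\]
\end{thm}

Burr, Gr\"unbaum and Sloane raised the orchard problem for pseudolines in 1974 \cite{BGS74}; see also \cite{BP18}.
The proof of Theorem~\ref{thm:GT} gives no information about it, since the Cayley--Bacharach theorem is false for pseudolines.
To our knowledge, the best bound on $t_2$ for pseudolines is still $t_2\geq 6n/13$ for $n>7$, due to Csima and Sawyer \cite{CS93,Len08}.
For odd $n$, the best bound on $t_3$ has been its consequence $t_3\leq n^2/6-25n/78$.

In this paper, we find the correct linear term in the orchard problem for an odd number of pseudolines.
We show that, for odd $n$,
\[ t_3\leq \frac{n^2}{6}-\frac n2+O\!\left(\frac{n}{\log\log n}\right)
\qquad\text{and}\qquad
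t_2\geq \frac n2-q-O\!\left(\frac{n}{\log\log n}\right).\]
Here $q$ is the number of vertices of multiplicity four that lie directly between two ordinary vertices on some pseudoline.
The proofs use only the topology of $\mathbb{P}^2$.
They fall short of a full pseudoline version of Theorem~\ref{thm:GT} in three ways: $n$ must be odd, there is an error term, and the second bound involves $q$.
In particular, the question of Lund, Purdy and Smith is answered only in part.

In Section~\ref{sec:problems}, we recall the extremal examples and Melchior's identity.
In Section~\ref{sec:windows}, we describe the pieces of triangular grid that make up most of an arrangement with few ordinary vertices.
The idea of extracting such a grid from Melchior's identity is taken from Green and Tao \cite{GT13}.

In Section~\ref{sec:balanced}, we prove the result that takes the place of their algebra.
In an arrangement with few ordinary vertices, almost every pseudoline contains a vertex whose multiplicity is even or large.
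The two bounds are deduced in Sections~\ref{sec:orchard} and~\ref{sec:DM}.

In Section~\ref{sec:openProblems}, we list the questions that remain.

\section{Orchard and Dirac--Motzkin problems}\label{sec:problems}

A cyclic subgroup of order $n$ on a real cubic curve is dual to an arrangement of $n$ lines with $t_3=\lfloor n(n-3)/6\rfloor+1$ \cite{BGS74,GT13}.
Hence the first two terms of our orchard bound cannot be improved.
For even $n$, the examples of B\"or\"oczky have $t_2=n/2$.
Two arrangements are known with $t_2<n/2$: one of $7$ lines, due to Kelly and Moser \cite{KM58}, and one of $13$ lines, due to Crowe and McKee \cite{CM68}.
The pattern counted by $q$ occurs in the second.

An arrangement divides $\mathbb{P}^2$ into vertices, edges and polygonal faces.
If $p_s$ is the number of faces with $s$ sides, then Euler's formula gives Melchior's identity \cite{Mel41,BP18}:
\begin{equation}\label{eq:melchior}
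t_2=3+\sum_{k\geq4}(k-3)t_k+\sum_{s\geq4}(s-3)p_s .
\end{equation}
We also use three standard facts.
Two pseudolines cut $\mathbb{P}^2$ into two open discs, called \emph{digons}, and opposite sectors at their crossing belong to the same digon.
Three nonconcurrent pseudolines cut $\mathbb{P}^2$ into four triangles.
A pseudoline crosses a contractible closed curve an even number of times.

\subsection{Window presentation of the triangular grid}\label{sec:windows}

Call a vertex \emph{regular} if it is triple and all six faces around it are triangles.
Let $D$ be the sum of the multiplicities of the irregular vertices.
Since $k\leq4(k-3)$ for $k\geq4$, identity \eqref{eq:melchior} gives
\[ D\leq 2t_2+\sum_{k\geq4}kt_k+3\sum_{s\geq4}sp_s\leq14t_2 .\]

A \emph{step} is a move along one edge.
A vertex $v$ is \emph{$\rho$-clear} if, on each pseudoline through $v$, all vertices within $\rho$ steps of $v$ are regular, including $v$ itself.
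Let $f_\rho(x)$ be the number of vertices on the pseudoline $x$ that are not $\rho$-clear.
At most $2\rho D$ regular vertices fail to be $\rho$-clear, and each of them lies on three pseudolines.
So, for $\rho\geq1$,
\begin{equation}\label{eq:clear}
\sum_{x\in L}f_\rho(x)\leq D+6\rho D\leq 98\rho\, t_2 .
\end{equation}

A \emph{window of width $W$} on a pseudoline $z$ is a sequence $v_1,\dots,v_W$ of consecutive vertices of $z$, all of which are $3W$-clear.
We consider only widths for which $n>12W+1$.
Every pseudoline through a vertex of the window then has more than $6W$ vertices.
Otherwise all its vertices would be triple, and we would have $n-1\leq12W$.

Choose one side of $z$ along the window, and call it the upper side.
Turning about $v_i$ from the forward edge of $z$ through the upper side, we meet first an edge $\alpha_i$ and then an edge $\beta_i$.
Let $a_i$ and $b_i$ be the pseudolines that contain these edges.
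We call $\{a_1,\dots,a_W\}$ and $\{b_1,\dots,b_W\}$ the two \emph{families} of the window.
Reversing the order of the window exchanges the families, so whatever we prove about one holds for the other.

Let $\Gamma$ be the rectangle $[1,W]\times[-3W,3W]$, cut into triangles by the rows, the columns, and the diagonals of slope $-1$ through its integer points.

\begin{lem}\label{lem:grid}
There is a continuous map $\phi\colon\Gamma\to\mathbb{P}^2$ with $\phi(i,0)=v_i$ that takes integer points to regular vertices and triangles to faces.
It takes each row, column and diagonal to a walk along a pseudoline, and at each integer point these three pseudolines are distinct.
Column $i$ goes to $a_i$, and the diagonal through $(i,0)$ goes to $b_i$.
\end{lem}

\begin{proof}
Let $v_i'$ be the far end of $\alpha_i$.
The face above the edge $v_iv_{i+1}$ is a triangle, so $\beta_{i+1}$ also ends at $v_i'$.
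The face between $\beta_{i+1}$ and $\alpha_{i+1}$ is a triangle, so $v_i'$ and $v_{i+1}'$ are joined by an edge.

The vertex $v_i'$ is regular, and the edges from it to $v_{i-1}'$, $v_i$, $v_{i+1}$, $v_{i+1}'$ (those that are defined) are consecutive around it.
Opposite edges at a vertex lie on the same pseudoline.
Hence $v_1',\dots,v_W'$ is a walk along one pseudoline.
For the same reason, $\alpha_i$ and $\beta_{i+1}$ continue past $v_i'$ as the first and second upper edges of this walk.

We are now in the original situation, one row higher.
Each vertex reached in the first $3W$ rows lies on some $a_i$ within $3W$ steps of $v_i$, so it is regular and the construction can be repeated.
The lower half of $\Gamma$ is handled in the same way after a half-turn.
\end{proof}

We need three consequences of Lemma~\ref{lem:grid}.
\begin{itemize}
\item[(G1)] Each $b_k$ meets $a_i$ fewer than $W$ steps from $v_i$ along $a_i$, namely at $\phi(i,k-i)$.
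\item[(G2)] For $k\neq i$, the pseudolines $z$, $a_i$, $b_k$ contain the sides of the image of a triangle in $\Gamma$.
Each side has $|k-i|$ edges, and the corner at $v_i$ consists of a single face.
\item[(G3)] For $i\neq j$, the crossing of $a_i$ and $a_j$ is more than $2W$ steps from $z$ along each of them.
\end{itemize}
The first two are immediate.
For the third, let $|h|\leq2W$.
The pseudolines through $\phi(j,h)$ other than $a_j$ are the images of a row and a diagonal.
These cross $a_i$ at $\phi(i,h)$ and at $\phi(i,h+j-i)$, so neither of them is $a_i$.

\subsection{Balanced pseudolines}\label{sec:balanced}

A vertex is \emph{even} if its multiplicity is even.
A \emph{run} on a pseudoline is a maximal set of consecutive irregular vertices on it.
Every even vertex on the pseudoline belongs to a run, and a run is \emph{odd} if it contains an odd number of even vertices.
A pseudoline is \emph{balanced} if it has no odd run.
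For example, a pseudoline with no even vertex is balanced.

\begin{thm}\label{thm:balanced}
Let $C\geq1$ and $M\geq3$ be integers, and let
\[ n\geq(1800\,CM^5)^{2^{2M+1}} .\]
In an arrangement of $n$ pseudolines with $t_2\leq Cn$, fewer than $4n/M$ pseudolines are balanced and have no vertex of multiplicity greater than $M$.
\end{thm}

Two balanced members of a family must cross somewhere.
We will see that a regular crossing is blocked by a third member of the family, which lies between them.
Such blocking is reminiscent of the visibility problems surveyed by Matou\v{s}ek \cite{Mat09}.
Here it forces the balanced pseudolines to be denser in some narrower window, and we finish with a density increment in the manner of Roth \cite{Roth53}.

For the next two lemmas, fix a window $v_1,\dots,v_W$ on $z$, with families $\{a_i\}$ and $\{b_i\}$.
For $x=a_i$ and $y=a_j$ with $i\neq j$, let $\sigma(x,y)$ be the open segment of the window between $v_i$ and $v_j$.
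Let $\Delta(x,y)$ be the digon of $x$ and $y$ that contains this segment.
Then $z\cap\Delta(x,y)=\sigma(x,y)$.

\begin{lem}\label{lem:parity}
Suppose that $x=a_i$ and $y=a_j$ are balanced and cross at a regular vertex $u$.
Then the third pseudoline through $u$ lies in $\Delta(x,y)$, apart from the point $u$.
\end{lem}

\begin{proof}
Say that $i<j$.
The segment $\sigma(x,y)$ cuts $\Delta(x,y)$ into two triangles.
Let $T$ be the one on the upper side; its corners are $v_i$, $v_j$ and $u$.
Every pseudoline meets the interior of $T$ in a union of arcs, and each arc has two ends.
So the total number of such ends is even.

A vertex $v$ in the interior of a side of $T$ accounts for $m(v)-1$ ends.
The vertices in $\sigma(x,y)$ are triple, so together they account for an even number.
The side on $x$ has regular endpoints, so it contains each run of $x$ either entirely or not at all.
Since $x$ is balanced, this side contains an even number of even vertices, and it too accounts for an even number of ends.
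The same holds for the side on $y$.

No arc ends at $v_i$, and exactly one, on $b_j$, ends at $v_j$.
Therefore an arc ends at $u$.
So the third pseudoline through $u$ enters $\Delta(x,y)$.
It cannot leave, since it meets $x$ and $y$ only at $u$.
\end{proof}

\begin{lem}\label{lem:blocking}
Let $K$ be a set of balanced members of $\{a_1,\dots,a_W\}$, and let $x,y\in K$ be distinct.
Suppose that $y$ belongs to a family $F$ of a window of width $R\leq W$ on $x$.
Then the other family $F'$ of that window is contained in $\{a_1,\dots,a_W\}\setminus K$.
\end{lem}

\begin{proof}
Let $u=x\cap y$, and write $\Delta=\Delta(x,y)$.
We first show that every $c\in F'$ is some $a_k$, with $k$ strictly between the indices of $x$ and $y$.

By (G3), $u$ is more than $2W$ steps from $z$ along both $x$ and $y$.
So the vertices of $x$ and $y$ that are within $R$ steps of $u$ are more than $W$ steps from $z$.
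One of these vertices is $c\cap x$.
Hence $c\neq z$, and by (G1) $c$ is not any $b_k$.
It is therefore enough to show that $c$ meets $z$ inside $\Delta$, that is, in $\sigma(x,y)$.

If $c$ passes through $u$, this follows from Lemma~\ref{lem:parity}.
Otherwise, apply (G2) to the window on $x$.
We obtain a contractible closed curve with three sides: an arc of $x$ and an arc of $y$, each starting at $u$ and having fewer than $R$ edges, and an arc $\gamma$ of $c$.
The pseudoline $z$ misses the first two sides, and crosses $\gamma$ at most once.
It crosses the whole curve an even number of times, so it misses $\gamma$ as well.

The corner of this curve at $u$ is a single face.
By Lemma~\ref{lem:parity}, both sectors of $\Delta$ at $u$ are split by a third pseudoline, so this face is not in $\Delta$.
Following the side on $x$ from $u$ to $c$, we see that the interior of $\gamma$ lies in the same digon as this face.
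Since $c$ changes digon at each end of $\gamma$, the rest of $c$ lies in $\Delta$.
Thus $c$ meets $z$ inside $\Delta$, as required.

Finally, suppose that some $y'\in F'$ belongs to $K$.
We have shown that the index of $y'$ is strictly between those of $x$ and $y$.
Exchanging the roles of $F$ and $F'$ shows that the index of $y$ is strictly between those of $x$ and $y'$.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Suppose that there are at least $4n/M$ such pseudolines.
Put
\[ \Lambda=450\,CM^2,\qquad B=4M^3\Lambda=1800\,CM^5 ,\]
and define widths by $W_{2M}=1$ and $W_i=BW_{i+1}^2$ for $0\leq i<2M$.
Then $W_0=B^{2^{2M}-1}$, so $n\geq BW_0^2$.

By \eqref{eq:clear}, for each $i$ at most $294\,Cn/\Lambda$ pseudolines $x$ have $f_{3W_i}(x)>\Lambda W_i$.
Over all $2M+1$ values of $i$, this excludes fewer than $2n/M$ pseudolines.
We are left with a set $Z$ of at least $2n/M$ balanced pseudolines.
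Each $x\in Z$ has no vertex of multiplicity greater than $M$, and satisfies $f_{3W_i}(x)\leq\Lambda W_i$ for all $i$.
The \emph{density} of a family is the fraction of its members that belong to $Z$.

Let $x\in Z$, and let $R$ be one of the widths $W_i$.
Divide the vertices of $x$ into blocks of $R$ consecutive vertices, with fewer than $R$ left over.
All but at most $\Lambda R$ of the blocks are windows; call these the \emph{$R$-windows} of $x$.
At most $2\Lambda R^2$ vertices of $x$ lie outside them.
Hence
\begin{equation}\label{eq:loss}
\text{all but at most $2M\Lambda R^2$ members of $L$ belong to a family of an $R$-window of $x$,}
\end{equation}
where $x$ itself is counted among the exceptions.
These families are pairwise disjoint, because each pseudoline crosses $x$ only once.

We now show by induction that, for $0\leq i\leq 2M$, some window of width $W_i$ has a family of density $\delta_i>0$ with
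\[ 1/\delta_i\leq M-i/2 .\]
For $i=2M$ this is a contradiction.

For $i=0$, take any $x\in Z$.
Since $2M\Lambda W_0^2\leq n/M$, statement \eqref{eq:loss} shows that at least $n/M$ members of $Z$ belong to families of $W_0$-windows of $x$.
These families have at most $n$ members in all, so one of them has density at least $1/M$.

Assume that the claim holds for some $i<2M$.
Write $W=W_i$, $R=W_{i+1}$ and $\delta=\delta_i\geq1/M$.
Let $A$ be the family given by the claim, let $K=A\cap Z$, and choose $x\in K$.
We have
\[ 2M\Lambda R^2=\frac{W}{2M^2}\leq\frac{\delta^2W}{2} .\]
So by \eqref{eq:loss}, at least $(\delta-\delta^2/2)W$ members of $K$ cross $x$ in an $R$-window.
Let $s\geq1$ be the number of $R$-windows of $x$ in which this happens.

By Lemma~\ref{lem:blocking}, in each of these $s$ windows the members of $K$ all belong to one family, and the other family consists of $R$ members of $A\setminus K$.
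Therefore $sR\leq(1-\delta)W$; in particular, $\delta<1$.
One of the $s$ families that meet $K$ then has density
\[ \delta_{i+1}\geq\frac{(\delta-\delta^2/2)W}{sR}\geq\frac{\delta(1-\delta/2)}{1-\delta}\geq\frac{\delta}{1-\delta/2} .\]
Hence $1/\delta_{i+1}\leq1/\delta_i-1/2$, which completes the induction.
\end{proof}

From now on we take $C=1$ and $M=\lfloor\frac13\log_2\log_2n\rfloor$.
When $n$ is large, the lower bound on $n$ in Theorem~\ref{thm:balanced} holds, and $M\geq11$.

\subsection{Pseudoline bound for the orchard problem}\label{sec:orchard}

The parity of $n$ enters through one observation.
For every pseudoline $x$,
\[ \sum_{v\in x}\bigl(m(v)-1\bigr)=n-1 .\]
When $n$ is odd, each pseudoline therefore contains an even number of even vertices.
A pseudoline that is not balanced then has at least two odd runs, and so at least two even vertices.

\begin{thm}\label{thm:orchard}
For odd $n$, every arrangement of $n$ pseudolines satisfies
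\[ t_3\leq\frac{n(n-3)}{6}+O\!\left(\frac{n}{\log\log n}\right).\]
\end{thm}

\begin{proof}
We may assume that $n$ is large and that the pseudolines are not all concurrent.
Counting pairs of pseudolines gives
\[ \binom n2-3t_3=t_2+\sum_{k\geq4}\binom k2t_k .\]
It suffices to show that the right side is at least $n-4n/M$.
This is clear if $t_2>n$.

If $t_2\leq n$, then Theorem~\ref{thm:balanced} applies.
All but $4n/M$ of the pseudolines contain either a vertex of multiplicity at least four or two ordinary vertices.
At most $\sum_{k\geq4}kt_k$ pseudolines are of the first kind, and at most $t_2$ are of the second.
Since $k\leq\binom k2$ for $k\geq4$, the bound follows.
\end{proof}

\subsection{Pseudoline bound for the Dirac--Motzkin problem}\label{sec:DM}

Call a vertex \emph{flanked} if it has multiplicity four and, on some pseudoline through it, both of its neighbors are ordinary.
Thus $q$ is the number of flanked vertices.

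\begin{thm}\label{thm:DM}
For odd $n$, every arrangement of $n$ pseudolines, not all through one point, satisfies
\[ t_2\geq\frac n2-q-O\!\left(\frac{n}{\log\log n}\right).\]
\end{thm}

We give two units of charge to almost every pseudoline, and move the charge onto the vertices and faces that appear on the right side of \eqref{eq:melchior}.
As in the arguments of Kelly and Moser \cite{KM58} and of Csima and Sawyer \cite{CS93}, what matters is the four faces around an ordinary vertex.

\begin{proof}
We may assume that $n$ is large and that $t_2<n/2$.
By \eqref{eq:melchior}, every vertex has multiplicity less than $n/2$.
Each pseudoline is crossed by $n-1$ others, so:
\begin{itemize}
\item[($*$)] No pseudoline has at most four vertices, all but one of multiplicity at most five.
\end{itemize}
In particular, an edge joining two ordinary vertices cannot have triangles on both sides.
If it did, the two triangles would have the same apex, and each of the two pseudolines through their other sides would have only two vertices.

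\medskip
\noindent\emph{Initial charges.}
A vertex is \emph{heavy} if its multiplicity exceeds $M$, and a pseudoline is heavy if it contains a heavy vertex.
Suppose that $x$ is not heavy.
For each odd run of $x$, list its even vertices in order, and give them the values $c(x,v)=+1,-1,\dots,-1,+1$.
In all other cases put $c(x,v)=0$.
Then
\begin{equation}\label{eq:alternate}
c(x,v)=-c(x,v')\quad\text{whenever $v$ and $v'$ are even vertices that are neighbors on $x$.}
\end{equation}
Give each heavy vertex the charge $2m(v)$, and every other vertex the charge $\sum_{x\ni v}c(x,v)$.
Each heavy pseudoline contributes at least $2$ to the total, and so does each pseudoline that is not balanced.
By Theorem~\ref{thm:balanced}, the total charge is at least $2n-8n/M$.

\medskip
\noindent\emph{Moving the charge.}
Let $p$ be an ordinary vertex with positive charge, lying on the pseudolines $a$ and $b$.
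Then $c(a,p)$ and $c(b,p)$ belong to $\{0,1\}$.
If the four faces at $p$ are triangles, they form a quadrilateral $Q(p)$ whose corners are the neighbors of $p$, and none of these neighbors is ordinary.
Call a side of $Q(p)$ \emph{free} if both of its ends are triple and the face beyond it is not a triangle.
The vertex $p$ gives away all its charge by the first of the following rules that applies.
\begin{enumerate}
\item If some face at $p$ is not a triangle, choose one such face.
Send $c(a,p)$ to its side at $p$ on $a$, and $c(b,p)$ to its side at $p$ on $b$.
\item If $Q(p)$ has at least two free sides, choose two.
Send half of the charge to each, regarded as a side of the face beyond it.
\item Otherwise, divide the charge equally among the neighbors of $p$ that have multiplicity at least four.
\end{enumerate}
We check that such a neighbor exists in Rule~3.
Suppose that all four neighbors of $p$ are triple.
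The face beyond a side of $Q(p)$ is then bounded by the extensions of the two adjacent sides.
If the faces beyond two opposite sides were both triangles, both would have as apex the crossing of the pseudolines through the remaining two sides.
Each of those pseudolines would have only three vertices, contrary to ($*$).
So each pair of opposite sides includes a free side, and Rule~2 applies.

\medskip
\noindent\emph{Final charge of a face.}
Each side of a nontriangular face receives at most $1$.
Under Rule~1, this follows from \eqref{eq:alternate}.
A side that receives charge under Rule~2 has no ordinary end, so it receives nothing under Rule~1.
Moreover, it determines the sender as the apex of the triangle on its other side.
Hence a face with $s\geq4$ sides ends with at most $s\leq4(s-3)$.

\medskip
\noindent\emph{Final charge of a vertex.}
Ordinary and triple vertices end with no positive charge.
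Let $v$ have multiplicity $m\geq4$.
Two senders to $v$ cannot lie on consecutive edges at $v$, since they would then be joined by an edge with triangles on both sides.
So there are at most $m$ senders.

If $v$ is heavy, each sender lies on a heavy pseudoline and has charge at most $1$.
So $v$ ends with at most $3m\leq4(m-3)$, because $m\geq12$.

Suppose that $v$ is not heavy and that $m$ is even.
Let $x$ be a pseudoline through $v$, and write $c=c(x,v)$.
By \eqref{eq:alternate}, a sender on $x$ has charge at most $1-c$.
The value $c$ and the amounts sent along $x$ therefore add up to at most $1$ if there is at most one sender on $x$, and to at most $2-c\leq3$ if there are two.
At most $m/2$ pseudolines carry two senders, so $v$ ends with at most $2m$.
For $m\geq6$ this is at most $4(m-3)$.
For $m=4$, the vertex ends with at most $4$ unless it is flanked, and with at most $8$ if it is.

Suppose that $v$ is not heavy and that $m$ is odd.
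Then $v$ starts with no charge and receives at most $2$ from each sender.
This gives at most $4(m-3)$, except possibly when $m=5$ and there are five senders.

In that case, list the neighbors of $v$ in cyclic order as $p_0,g_0,p_1,g_1,\dots,p_4,g_4$, where the $p_i$ are the senders and indices are taken modulo $5$.
The neighbors of $p_i$ are $v$, $g_{i-1}$, $g_i$ and a vertex $u_i$ on the pseudoline $vp_i$.
If some $g_i$ has multiplicity at least four, then $p_i$ and $p_{i+1}$ each send at most $1$ to $v$, and $v$ ends with at most $8$.
So assume that every $g_i$ is triple.
Let $e_i$ be the pseudoline through $g_{i-1}$, $p_i$ and $g_i$.
The edges $g_iu_i$ and $g_{i-1}u_i$ then lie on $e_{i+1}$ and $e_{i-1}$, so $u_i=e_{i-1}\cap e_{i+1}$ for all $i$.

Suppose that some $u_i$ is triple.
The face beyond the side $g_iu_i$ of $Q(p_i)$ has sides on $e_{i-1}$ and on the pseudoline $\ell=vg_i$.
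Now $\ell$ also contains $p_{i+3}$ and $u_{i+3}=e_{i+2}\cap e_{i-1}$.
If the face were a triangle, its apex would be $u_{i+3}$, and the only vertices of $\ell$ would be $v$, $g_i$, $u_{i+3}$ and $p_{i+3}$.
This contradicts ($*$), so $g_iu_i$ is free.
By symmetry $g_{i-1}u_i$ is free, and $p_i$ would have used Rule~2.
Hence every $u_i$ has multiplicity at least four.
Each $p_i$ then sends at most $1$ to $v$, and again $v$ ends with at most $8=4(m-3)$.

\medskip
Adding the final charges and applying \eqref{eq:melchior}, we obtain
\[ 2n-\frac{8n}{M}\leq4\sum_{k\geq4}(k-3)t_k+4\sum_{s\geq4}(s-3)p_s+4q=4(t_2-3)+4q .\]
Thus $t_2\geq n/2-q-2n/M$.
\end{proof}

\section{Open problems}\label{sec:openProblems}

Theorem~\ref{thm:orchard} shows that, for odd $n$, straightness affects neither the quadratic nor the linear term of the orchard problem.
The questions below ask how much more of Theorem~\ref{thm:GT} is topological.

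\subsection{Variations on the orchard problem}

When $n$ is even, every pseudoline has an odd run for reasons of parity alone, and Theorem~\ref{thm:balanced} says nothing.
The best bound we know in this case is the elementary $t_3\leq n(n-2)/6$.

\begin{prob}
Does every arrangement of an even number $n$ of pseudolines have at most $n^2/6-n/2+o(n)$ triple points?
\end{prob}

A proof would have to average over different pseudolines.
In the cyclic cubic examples with $n$ even, about half of the lines contain only one ordinary vertex.

The error term in Theorem~\ref{thm:orchard} comes from taking a square root of the width at each step of the density increment, and we have no reason to think that it is of the right order.
There are arrangements of $7$, $11$ and $19$ lines with $t_3=\lfloor n(n-3)/6\rfloor+2$ \cite{BGS74}.

\begin{prob}
Is $t_3\leq\lfloor n(n-3)/6\rfloor+2$ for every arrangement of an odd number $n$ of pseudolines?
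\end{prob}

\subsection{Variations on Dirac--Motzkin}

By Theorem~\ref{thm:DM}, a large arrangement of odd size with $t_2\leq(1/2-\epsilon)n$ must repeat the flanked vertex of the Crowe--McKee example a linear number of times.

\begin{prob}
Can the term $q$ be removed from Theorem~\ref{thm:DM}?
Does the resulting bound hold for even $n$?
\end{prob}

For straight lines and large odd $n$, Green and Tao proved the stronger bound $t_2\geq3\lfloor n/4\rfloor$ \cite{GT13}.
We do not know whether pseudolines can do substantially better.

\begin{prob}
Is there an $\epsilon>0$ such that, for infinitely many odd $n$, some arrangement of $n$ pseudolines, not all through one point, has fewer than $(3/4-\epsilon)n$ ordinary vertices?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BP18}
J.~Bokowski and P.~Pokora, On the Sylvester--Gallai and the orchard problem for pseudoline arrangements, arXiv:1607.05864.

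\bibitem{BGS74}
S.~A. Burr, B.~Gr\"unbaum and N.~J.~A. Sloane, The orchard problem, \emph{Geom. Dedicata} 2 (1974), 397--424.

\bibitem{CM68}
D.~W. Crowe and T.~A. McKee, Sylvester's problem on collinear points, \emph{Math. Mag.} 41 (1968), 30--34.

\bibitem{CS93}
J.~Csima and E.~T. Sawyer, There exist $6n/13$ ordinary points, \emph{Discrete Comput. Geom.} 9 (1993), 187--202.

\bibitem{Fel04}
S.~Felsner, \emph{Geometric Graphs and Arrangements}, Vieweg, 2004.

\bibitem{GT13}
B.~Green and T.~Tao, On sets defining few ordinary lines, \emph{Discrete Comput. Geom.} 50 (2013), 409--468.

\bibitem{KM58}
L.~M. Kelly and W.~O.~J. Moser, On the number of ordinary lines determined by $n$ points, \emph{Canad. J. Math.} 10 (1958), 210--219.

\bibitem{Len08}
J.~Lenchner, \emph{Sylvester--Gallai Results and Other Contributions to Combinatorial and Computational Geometry}, Ph.D. thesis, Polytechnic University, 2008.

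\bibitem{LPS}
B.~D. Lund, G.~B. Purdy and J.~W. Smith, A pseudoline counterexample to the Strong Dirac conjecture, arXiv:1202.3110.

\bibitem{Mat09}
J.~Matou\v{s}ek, Blocking visibility for points in general position, \emph{Discrete Comput. Geom.} 42 (2009), 219--223.

\bibitem{Mel41}
E.~Melchior, \"Uber Vielseite der projektiven Ebene, \emph{Deutsche Math.} 5 (1941), 461--475.

\bibitem{Roth53}
K.~F. Roth, On certain sets of integers, \emph{J. London Math. Soc.} 28 (1953), 104--109.

\end{thebibliography}

\end{document}
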